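\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the well-posedness of\\ stochastic second grade fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A second grade fluid that slips with friction along the boundary of a planar
domain, under a multiplicative white noise, has a unique and stable evolution
in $H^3$. This theorem is due to Chemetov and Cipriano. We give a short proof
of it, which needs only second moments of the data. We solve the scalar
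equation for the potential vorticity by expanding it in the eigenfunctions of
the Dirichlet Laplacian. The slip condition then enters through one linear
lemma, and a single estimate in $H^{-1}$ yields existence, uniqueness and
stability.
\end{abstract}

\section{Introduction}

Fluids of second grade are incompressible non-Newtonian fluids whose stress
depends both on the rate of strain and on its variation along the flow. Under
the thermodynamic restrictions found in \cite{DF}, they are described by two
constants, the viscosity $\nu>0$ and an elastic modulus $\alpha>0$. If such a
fluid occupies a bounded domain $\OO\subset\mathbb{R}^2$ and is driven by a
body force $U$ and by a random force, its velocity $Y$ and pressure $\pi$ obey
\begin{equation}\label{system}
\left\{
\begin{array}{l}
d\upsilon(Y)=\big(\nu\Delta Y-\curl\upsilon(Y)\times Y-\nabla\pi+U\big)\,dt
+G(t,Y)\,d\WW_t,\\[1mm]
\dv Y=0,\qquad Y(0)=Y_0,
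\end{array}
\right.
\end{equation}
where $\upsilon(Y)=Y-\alpha\Delta Y$ and $\WW$ is a Wiener process. On the
boundary $\Gamma$ one may require adherence, $Y=0$, or allow the fluid to slip
with a friction coefficient $\gamma>0$. We are concerned with the second
choice, the Navier condition
\begin{equation}\label{navier}
Y\cdot\n=0,\qquad \big[2(\n\cdot DY)+\gamma Y\big]\cdot\tau=0
\qquad\text{on }\Gamma .
\end{equation}
Here $\n$ is the outward unit normal, $\tau=(-n_2,n_1)$ and
$DY=\frac12(\nabla Y+(\nabla Y)^\top)$.

The deterministic theory was developed in \cite{CO}, \cite{CG} for adherence
and in \cite{BR} for slip without friction. It relies on a special Galerkin
basis, orthogonal for an $H^1$ and an $H^3$ inner product at the same time.
For the stochastic problem with adherence, probabilistically strong solutions
were constructed in \cite{RS}. L\'evy noise was treated in \cite{SZZ} by local
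monotonicity, and transport noise in \cite{L}. The well-posedness of
\eqref{system}--\eqref{navier} was proved by Chemetov and Cipriano
\cite[Theorems 4.2 and 5.1]{CC}. These stochastic proofs have a common plan.
One bounds the Galerkin approximations of the velocity, with moments of order
at least four, extracts weak limits of the nonlinear terms, and identifies the
limits by monotonicity or by the method of Breckner \cite{Br}. The
identification needs $H^1$ estimates for the third order convective term.
Under \eqref{navier} those estimates involve boundary integrals, which are
bounded one by one in \cite[Lemma 3.5]{CC}.

In this article we prove the two theorems of \cite{CC} by taking the potential
vorticity $q=\curl\upsilon(Y)$ as the only unknown. The proof rests on three
observations. First, the Fredholm alternative shows that $q$ determines $Y$,
with a gain of three derivatives. Once this is known, the convective term is
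estimated using no boundary information other than $Y\cdot\n=0$, and it
produces no boundary integral. Second, $q$ lives in $L^2$ and satisfies no
boundary condition, so we are free to expand it in the eigenfunctions of the
Dirichlet Laplacian. The $H^3$ bound for $Y$ becomes the ordinary $L^2$ bound
for a transport equation. Third, the exponential weight that is needed for
uniqueness also absorbs the cubic truncation error of this scheme. The
uniqueness estimate therefore shows that the approximations form a Cauchy
sequence. As a result we need no special basis, no $H^1$ estimates for the
convective term, no higher moments and no identification of weak limits, and
stability requires no further computation.

Several ingredients come from earlier work. The splitting into an elliptic
problem and a transport equation is standard in the deterministic theory, see
\cite{GS}, \cite{LNTZ}, \cite{BI}. The closest construction is that of Busuioc
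and Iftimie \cite{BI}, who solve the $\alpha$-Euler equations with adherence by
adding a small Dirichlet Laplacian to the equation for $q$ and using
compactness. Our $H^{-1}$ inequality \eqref{Bmono} is modelled on the
classical energy estimate for the difference of two planar Euler flows
\cite{Y}; in terms of the velocity it is stated in \cite[Section 5]{CC}, where
it serves for stability. Exponential weights were used for the stochastic
Navier--Stokes equations in \cite{Sch}, \cite{Br}. Cauchy estimates for
stochastic Galerkin schemes, up to stopping times, were used for parabolic
problems in \cite{GZ}, \cite{GCL}. Our contribution is the combination of these
ideas into a short proof. No result of \cite{CC} is assumed.

Section 2 fixes the notation and lists the textbook facts that we use.
Section 3 contains three lemmas, on the recovery of the velocity, on the
convective term and on a Gronwall inequality. The solution is constructed in
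Section 4, and its stability and uniqueness are deduced in Section 5.

\section{Functional setting and notations}

We fix $T>0$ and a bounded, simply connected domain $\OO\subset\mathbb{R}^2$.
As in \cite{CC}, its boundary is assumed regular; class $C^{3,1}$ is enough.
The curvature $\kappa$ is defined by $\partial_\tau\n=\kappa\tau$. We write
$(\cdot,\cdot)$ for the inner product of $L^2=L^2(\OO)$ and $\|\cdot\|_p$ for
the norm of $L^p$, both for scalar and for vector functions. For a vector
field $y$ and scalar functions $q,\varphi$ we put
\[
\curl y=\partial_1y_2-\partial_2y_1,\qquad q\times y=(-qy_2,\,qy_1),\qquad
\nabla^\perp\varphi=(-\partial_2\varphi,\,\partial_1\varphi).
\]
The velocity spaces are
\begin{align*}
V&=\{y\in H^1:\ \dv y=0\text{ in }\OO,\ \ y\cdot\n=0\text{ on }\Gamma\},\\
W&=\{y\in V\cap H^2:\ Ny=0\text{ on }\Gamma\},\qquad \widetilde W=W\cap H^3,
\end{align*}
where $Ny=[2(\n\cdot Dy)+\gamma y]\cdot\tau$. The spaces $W$ and
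$\widetilde W$ carry the norms of $H^2$ and $H^3$. On $V$ we use
\[
(y,z)_V=(y,z)+\alpha\,a(y,z),\qquad
a(y,z)=2(Dy,Dz)+\gamma\int_\Gamma y\cdot z .
\]
By Korn's inequality, $\|\cdot\|_V$ is equivalent to the $H^1$ norm. Since
$\Delta y=2\dv Dy$ when $\dv y=0$, Green's formula gives
\begin{equation}\label{green}
-(\Delta y,z)=a(y,z),\qquad (\upsilon(y),z)=(y,z)_V
\qquad\text{for }y\in W,\ z\in V.
\end{equation}

Let $H^{-1}$ be the dual of the scalar space $H^1_0$, with pairing
$\langle\cdot,\cdot\rangle$, and let $A=-\Delta:H^1_0\to H^{-1}$. We equip
$H^{-1}$ with the inner product $(q,r)_{-1}=\langle q,A^{-1}r\rangle$. Its norm
$\|q\|_{-1}=\|\nabla A^{-1}q\|_2$ is dual to the norm $\|\nabla\varphi\|_2$ of
$H^1_0$. For a vector field $f\in L^2$ and $\varphi\in H^1_0$,
\begin{equation}\label{weakcurl}
\langle\curl f,\varphi\rangle=-(f,\nabla^\perp\varphi),\qquad
\|\curl f\|_{-1}\le\|f\|_2 .
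\end{equation}
We denote by $H(\curl;\OO)$ the space of $f\in L^2$ with $\curl f\in L^2$.

The process $\WW$ is a standard $\mathbb{R}^m$-valued Wiener process on a
complete filtered probability space
$(\Omega,\mathcal F,\{\mathcal F_t\},P)$, where $\mathcal F_0$ contains the null
sets. Initial data are $\mathcal F_0$-measurable, and forces and solutions are
progressively measurable. Our solutions will have continuous paths, so there is
no loss in taking the filtration right-continuous. The noise coefficient
$G=(G^1,\dots,G^m):[0,T]\times V\to V^m$ is measurable and satisfies
\begin{equation}\label{hypG}
\|G(t,y)-G(t,z)\|_V^2\le K\|y-z\|_V^2,\qquad \|G(t,y)\|_V\le K(1+\|y\|_V).
\end{equation}
Operators act on $m$-tuples componentwise, the squared norm of an $m$-tuple is
the sum of the squared norms of its entries, and
$G\,d\WW=\sum_iG^i\,d\WW^i$. The letter $C$ stands for constants depending only
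on $\OO,\nu,\alpha,\gamma,K$ and $T$, unless another dependence is indicated.

Besides the Sobolev and trace theorems, the Burkholder--Davis--Gundy inequality
and It\^o's formula for the squared norm in a Hilbert space
\cite[Chapter 4]{DZ}, we use three classical facts.
\begin{itemize}
\item[(F1)] For $c\ge0$ and $s=1,2,3,4$, the map
$u\mapsto(cu-\Delta u,\,u|_\Gamma)$ is an isomorphism of the scalar space $H^s$
onto $H^{s-2}\times H^{s-1/2}(\Gamma)$ \cite[Chapter 2]{G}.

\item[(F2)] Since $\OO$ is simply connected, $V=\nabla^\perp(H^2\cap H^1_0)$
\cite[Section I.3]{GR}.

\item[(F3)] Consider $dx=b(t,x)\,dt+\sigma(t,x)\,d\WW_t$ in $\mathbb{R}^n$,
with progressively measurable coefficients that are Lipschitz in $x$ on
bounded sets, uniformly in $(\omega,t)$. Suppose that $|b(t,0)|\le\ell_t$ and
$2x\cdot b(t,x)+|\sigma(t,x)|^2\le\ell_t(1+|x|^2)$, for an adapted process
$\ell$ with integrable paths. Then every $\mathcal F_0$-measurable initial value
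gives a unique continuous adapted solution on $[0,T]$
\cite[Theorem 3.1.1]{PR}.
\end{itemize}

\section{Preliminary results}

We begin by recovering the velocity from the potential vorticity.

\begin{lemma}\label{lem:S}
The operator $\curl\upsilon$ is an isomorphism of $W$ onto $H^{-1}$ and of
$\widetilde W$ onto $L^2$. Its inverse $S$ satisfies
\begin{equation}\label{Scurl}
(S\curl f,\phi)_V=(f,\phi)\qquad\text{for all }f\in L^2,\ \phi\in V.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in\{2,3\}$. Since $\curl\nabla^\perp=\Delta$, facts (F1) and (F2) show
that $\curl$ is an isomorphism of $V\cap H^s$ onto $H^{s-1}$. As
$\curl\upsilon(y)=(1-\alpha\Delta)\curl y$, a second use of (F1) shows that
\[
J_0\,y=\big(\curl\upsilon(y),\ \curl y|_\Gamma\big)
\]
is an isomorphism of $V\cap H^s$ onto $H^{s-3}\times H^{s-3/2}(\Gamma)$. We
compare it with $Jy=(\curl\upsilon(y),Ny)$. On $\Gamma$,
\[
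2(\n\cdot Dy)\cdot\tau=\partial_\n y\cdot\tau+\partial_\tau y\cdot\n,\qquad
\curl y=\partial_\n y\cdot\tau-\partial_\tau y\cdot\n ,
\]
and differentiating $y\cdot\n=0$ along $\Gamma$ gives
$\partial_\tau y\cdot\n=-\kappa\,y\cdot\tau$. This yields the well-known
identity (cf.\ \cite{K})
\[
Ny=\curl y+(\gamma-2\kappa)\,y\cdot\tau .
\]
The last term is a bounded operator from $H^{s-1}$ to $H^{s-3/2}(\Gamma)$,
hence a compact one on $H^s$. By the Fredholm alternative, $J$ is an
isomorphism provided that it is injective.

For $y\in W$ and $\phi=\nabla^\perp\varphi$ with $\varphi\in H^2\cap H^1_0$,
formulas \eqref{green} and \eqref{weakcurl} give
\begin{equation}\label{duality}
(y,\phi)_V=-\langle\curl\upsilon(y),\varphi\rangle .
\end{equation}
If $Jy=0$, then $y\in W$, and the choice $\phi=y$ shows that $y=0$. Thus $J$ is
an isomorphism, and its restriction to $\{Ny=0\}$ gives the first assertion.
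Taking $y=S\curl f$ in \eqref{duality} and using \eqref{weakcurl}, we obtain
\eqref{Scurl}.
\end{proof}

Because $H^2\subset L^\infty$, the lemma implies
\begin{equation}\label{Sinfty}
\|Sq\|_\infty\le C\|q\|_{-1},\qquad \|\nabla Sq\|_\infty\le C\|q\|_2 .
\end{equation}
The curl of the convective term is the operator
\[
B(q)=\curl(q\times Sq)=\dv(q\,Sq)\in H^{-1},\qquad q\in L^2 .
\]

\begin{lemma}\label{lem:B}
There is a constant $C_1>0$ such that, for $q,r\in L^2$ and
$\psi\in H^2\cap H^1_0$,
\begin{gather}
\|B(q)\|_{-1}\le C\|q\|_2^2,\qquad\text{and}\qquad
\langle B(q),q\rangle=0\ \text{ if }q\in H^1_0,\label{Bbasic}\\
|\langle B(q)-B(r),\psi\rangle|\le
C\big(\|q\|_{-1}+\|r\|_{-1}\big)\|q-r\|_{-1}\|\psi\|_{H^2},\label{Bcont}\\
2\,|(B(q)-B(r),q-r)_{-1}|\le
C_1\big(\|q\|_2+\|r\|_2\big)\|q-r\|_{-1}^2 .\label{Bmono}
\end{gather}
\end{lemma}

\begin{proof}
Put $y=Sq$ and $w=q-r$. The field $y\in C^1(\overline\OO)$ is divergence free
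and tangent to $\Gamma$, so
\begin{equation}\label{transport}
\int_\OO y\cdot\nabla\theta=0\qquad\text{for all }\theta\in W^{1,1}(\OO).
\end{equation}
The bound in \eqref{Bbasic} follows from \eqref{weakcurl} and \eqref{Sinfty},
and the identity is \eqref{transport} with $\theta=q^2/2$. For the other two
assertions we write
\begin{equation}\label{Bdiff}
\langle B(q)-B(r),\psi\rangle=-(w,\,y\cdot\nabla\psi)-(r,\,Sw\cdot\nabla\psi).
\end{equation}
For any $z\in W$, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
$\|z\cdot\nabla\psi\|_{H^1}\le C\|z\|_{H^2}\|\psi\|_{H^2}$. Moreover
$z\cdot\nabla\psi\in H^1_0$, because $z$ is tangent to $\Gamma$ and $\psi$
vanishes there. Taking $z=y$ and $z=Sw$, we deduce \eqref{Bcont} from
\eqref{Bdiff} and Lemma \ref{lem:S}.

Now choose $\psi=A^{-1}w$. The left side of \eqref{Bdiff} becomes
$(B(q)-B(r),w)_{-1}$, and $\|\nabla\psi\|_2=\|w\|_{-1}$. By \eqref{Sinfty}, the
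last term of \eqref{Bdiff} is bounded by $C\|r\|_2\|w\|_{-1}^2$. Since
$y\cdot\nabla\psi\in H^1_0$, we can integrate by parts in the other term:
\[
(w,\,y\cdot\nabla\psi)=\big(\nabla\psi,\nabla(y\cdot\nabla\psi)\big)
=\sum_{i,j}\int_\OO\partial_iy_j\,\partial_i\psi\,\partial_j\psi
+\frac12\int_\OO y\cdot\nabla|\nabla\psi|^2 .
\]
The last integral vanishes by \eqref{transport}, and the sum is bounded by
$C\|q\|_2\|w\|_{-1}^2$ by \eqref{Sinfty}.
\end{proof}

All our moment bounds come from the following standard form of Gronwall's
inequality.

\begin{lemma}\label{lem:gronwall}
Let $t\le T$, $c>0$ and $\rho\ge1$. Let $X\ge0$ be a continuous adapted
process, $\Lambda\ge0$ a random variable, and $M$ a continuous local martingale
with $M_0=0$ and quadratic variation $[M]$. If
\[
X_s\le\Lambda+c\int_0^sX_u\,du+M_s,\qquad
[M]_s\le c\int_0^s(X_u+\Lambda)^2\,du\qquad\text{for }s\le t,
\]
then $\E\sup_{s\le t}X_s^\rho\le C\,\E\Lambda^\rho$, where $C$ depends only on
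$c$, $\rho$ and $T$.
\end{lemma}

\begin{proof}
We may assume that $\E\Lambda^\rho<\infty$. Let
$\sigma=\inf\{s:X_s\ge R\}\wedge t$ and
$Z_s=\Lambda+\sup_{u\le s\wedge\sigma}X_u$. Since $X_0\le\Lambda$, we have
$Z_s\le R+2\Lambda$, so $\E Z_s^\rho$ is finite. The
Burkholder--Davis--Gundy, Young and H\"older inequalities give, for every
$\delta>0$,
\[
\E\sup_{u\le s\wedge\sigma}|M_u|^\rho
\le C\,\E\Big(Z_s\int_0^sZ_u\,du\Big)^{\rho/2}
\le\delta\,\E Z_s^\rho+C_\delta\int_0^s\E Z_u^\rho\,du .
\]
Also $Z_s\le2\Lambda+c\int_0^sZ_u\,du+\sup_{u\le s\wedge\sigma}|M_u|$. With
$\delta$ small, it follows that
$\E Z_s^\rho\le C\,\E\Lambda^\rho+C\int_0^s\E Z_u^\rho\,du$. We apply the usual
Gronwall inequality and let $R\to\infty$.
\end{proof}

\section{Existence of a strong solution}

We use the notion of solution of \cite{CC}.

\begin{definition}\label{def:solution}
Let $U\in L^2(\Omega\times(0,T);H(\curl;\OO))$ and
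$Y_0\in L^2(\Omega,\widetilde W)$. A strong solution of
\eqref{system}--\eqref{navier} is a process
$Y\in L^2(\Omega,L^\infty(0,T;\widetilde W))$ such that, for every $\phi\in V$
and almost every $(\omega,t)$,
\begin{align}
(\upsilon(Y(t)),\phi)=(\upsilon(Y_0),\phi)
&+\int_0^t\big[-\nu\,a(Y,\phi)-(\curl\upsilon(Y)\times Y,\phi)+(U,\phi)\big]\,ds
\notag\\
&+\int_0^t(G(s,Y),\phi)\,d\WW_s .\label{variational}
\end{align}
\end{definition}

In \cite{CC} the convective term is written as
$(\phi\cdot\nabla Y-Y\cdot\nabla\phi,\upsilon(Y))$. This is the same quantity,
by an integration by parts.

\begin{theorem}\label{thm:main}
Let $2\le p<\infty$,
\[
U\in L^p(\Omega\times(0,T);H(\curl;\OO)),\qquad
Y_0\in L^p(\Omega,V)\cap L^2(\Omega,\widetilde W).
\]
Then \eqref{system}--\eqref{navier} has exactly one strong solution $Y$. It has
continuous paths in $W$ and lies in
\[
L^2(\Omega,L^\infty(0,T;\widetilde W))\cap L^p(\Omega,L^\infty(0,T;V)).
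\]
For every $t\in[0,T]$,
\begin{gather}
\E\sup_{s\le t}\|Y\|_V^2
+\E\int_0^t\!\big(4\nu\|DY\|_2^2+2\nu\gamma\|Y\|_{L^2(\Gamma)}^2\big)ds
\le C\,\E\Big(1+\|Y_0\|_V^2+\int_0^t\!\|U\|_2^2\,ds\Big),\label{estV}\\
\E\sup_{s\le t}\|\curl\upsilon(Y)\|_2^2
\le C\,\E\Big(1+\|\curl\upsilon(Y_0)\|_2^2+\int_0^t\|\curl U\|_2^2\,ds\Big),
\label{estcurl}\\
\E\sup_{s\le t}\|Y\|_V^p
\le C(p)\,\E\Big(1+\|Y_0\|_V^p+\int_0^t\|U\|_2^p\,ds\Big).\label{estp}
\end{gather}
\end{theorem}

This contains Theorem 4.2 of \cite{CC}, where $p\ge4$ and where
\eqref{estcurl} is stated with $\|U\|_{H^1}$ in place of $\|\curl U\|_2$.

\medskip
We first reduce the problem to a scalar equation. For
$Y\in L^2(\Omega,L^\infty(0,T;\widetilde W))$, the field
\[
F=\nu\Delta Y-\curl\upsilon(Y)\times Y+U
\]
belongs almost surely to $L^2(0,T;L^2)$. By \eqref{green}, the square bracket
in \eqref{variational} equals $(F,\phi)$. In view of \eqref{green},
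\eqref{Scurl} and the separability of $V$, identity \eqref{variational} says
exactly that
\begin{equation}\label{velocity}
Y(t)=Y_0+\int_0^tS\curl F\,ds+\int_0^tS\curl G(s,Y)\,d\WW_s
\end{equation}
for almost every $(\omega,t)$. The right side is a continuous process in $W$,
and we always choose this version of a solution. Then, almost surely,
\eqref{velocity} holds for all $t$, and the supremum of $\|Y(t)\|_{H^3}$ equals
its essential supremum by lower semicontinuity.

Set $q_0=\curl\upsilon(Y_0)$ and
\[
Lq=\nu\curl\Delta Sq,\qquad g(t,q)=\curl G(t,Sq).
\]
By Lemma \ref{lem:S} and \eqref{hypG}, the operator $L$ is bounded on $H^{-1}$
and on $L^2$, and
\begin{equation}\label{hypg}
\|g(t,q)-g(t,r)\|_2\le C\|q-r\|_{-1},\qquad
\|g(t,q)\|_2\le C(1+\|q\|_{-1}).
\end{equation}
Applying the isomorphism $\curl\upsilon$ to \eqref{velocity}, we see that
\emph{$Y$ is a strong solution if and only if $q=\curl\upsilon(Y)$ solves}
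\begin{equation}\label{scalar}
dq=\big(Lq-B(q)+\curl U\big)\,dt+g(t,q)\,d\WW_t,\qquad q(0)=q_0 .
\end{equation}
Here a solution means an adapted process, continuous in $H^{-1}$, with
$\E\sup_{t\le T}\|q\|_2^2<\infty$, for which the integrated equation holds in
$H^{-1}$.

Let $\{e_j\}\subset H^2\cap H^1_0$ be an orthonormal basis of $L^2$ with
$Ae_j=\lambda_je_j$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Since
$\|f\|_{-1}^2=\sum_j\lambda_j^{-1}\langle f,e_j\rangle^2$, the projection
$P_nf=\sum_{j\le n}\langle f,e_j\rangle e_j$ is orthogonal both in $L^2$ and in
$H^{-1}$, and
\begin{equation}\label{tail}
\|f-P_nf\|_{-1}\le\eps_n\|f\|_2,\qquad \eps_n=\lambda_n^{-1/2}.
\end{equation}
The Galerkin approximations of \eqref{scalar} are defined by
\begin{equation}\label{galerkin}
dq_n=P_n\big(Lq_n-B(q_n)+\curl U\big)\,dt+P_ng(t,q_n)\,d\WW_t,\qquad
q_n(0)=P_nq_0 .
\end{equation}
We put $P_\infty=I$ and $\eps_\infty=0$, so that \eqref{scalar} is the case
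$n=\infty$ of \eqref{galerkin}.

\begin{lemma}\label{lem:bound}
For each finite $n$, equation \eqref{galerkin} has a unique solution on
$[0,T]$, and
\begin{equation}\label{bound}
\E\sup_{s\le t}\|q_n\|_2^2\le
C\,\E\Big(1+\|q_0\|_2^2+\int_0^t\|\curl U\|_2^2\,ds\Big),\qquad t\le T.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients are Lipschitz on bounded subsets of the finite-dimensional
space $P_nL^2\subset H^1_0$. For $x$ in this space, \eqref{Bbasic} and
\eqref{hypg} give
\[
2\langle Lx-B(x)+\curl U,\,x\rangle+\|P_ng(t,x)\|_2^2
\le C(1+\|x\|_2^2)+\|\curl U\|_2^2 .
\]
Hence (F3) applies. By the same inequality and It\^o's formula, the process
$X=1+\|q_n\|_2^2$ satisfies
\[
dX\le\big(CX+\|\curl U\|_2^2\big)\,dt+2(g(t,q_n),q_n)\,d\WW_t ,
\]
and $|(g(t,q_n),q_n)|\le CX$. Lemma \ref{lem:gronwall} with $\rho=1$ gives
\eqref{bound}.
\end{proof}

The next lemma is the main estimate. It compares two approximations as well as
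two exact solutions.

\begin{lemma}\label{lem:compare}
Let $1\le n\le k\le\infty$. Let $q$ solve \eqref{galerkin} with index $n$ and
force $U$, and let $r$ solve it with index $k$, force $U'$ and possibly another
initial datum. Let $\beta\ge C_1(\|q\|_2+\|r\|_2)$ be a progressively
measurable process with integrable paths, and put
\[
\xi(t)=e^{-\int_0^t\beta\,ds},\qquad
\Theta=1+\sup_{s\le T}\big(\|q\|_2^2+\|r\|_2^2\big)+\int_0^T\|U\|_2^2\,ds .
\]
Then, for $t\le T$,
\begin{equation}\label{compare}
\E\sup_{s\le t}\xi\,\|q-r\|_{-1}^2\le
C\,\E\Big(\|q(0)-r(0)\|_{-1}^2+\int_0^t\xi\,\|U-U'\|_2^2\,ds+\eps_n\Theta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $w=q-r$ and $Q=P_k-P_n$. Then $P_kw=w$ and $Qw=-Qr$, and
$\|Qf\|_{-1}\le\eps_n\|f\|_2$ by \eqref{tail}. Writing $P_n=P_k-Q$ in the
equation for $q$, we find
\[
dw=P_k\big[Lw-B(q)+B(r)+\curl(U-U')\big]dt
-Q\big[Lq-B(q)+\curl U\big]dt+h\,d\WW_t,
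\]
where $h=P_k[g(t,q)-g(t,r)]-Qg(t,q)$. By \eqref{hypg} and $\eps_n\le\eps_1$,
\begin{equation}\label{noise}
\|h\|_{-1}^2\le C\big(\|w\|_{-1}^2+\eps_n\Theta\big).
\end{equation}
Even for $k=\infty$, the drift has integrable paths in $H^{-1}$, by
\eqref{Bbasic}. It\^o's formula in this Hilbert space gives
\[
d\|w\|_{-1}^2=\big(I_1+I_2+\|h\|_{-1}^2\big)\,dt+2(h,w)_{-1}\,d\WW_t ,
\]
where, by \eqref{weakcurl}, \eqref{Bmono} and \eqref{Bbasic},
\begin{align*}
I_1&=2\big(Lw-B(q)+B(r)+\curl(U-U'),\,w\big)_{-1}
\le(C+\beta)\|w\|_{-1}^2+\|U-U'\|_2^2,\\
I_2&=2\big(Lq-B(q)+\curl U,\,Qr\big)_{-1}
\le C\eps_n\big(\Theta+\|U\|_2\big)\|r\|_2 .
\end{align*}
The bound for $I_2$ is cubic in the solutions, but the weight removes one
factor:
\[
C_1\int_0^T\xi\,\|r\|_2\,ds\le\int_0^T\xi\beta\,ds=1-\xi(T)\le1 .
\]
Since also $\int_0^T\|U\|_2\|r\|_2\,ds\le C\Theta$, we get
$\int_0^s\xi I_2\,du\le C\eps_n\Theta$ for all $s\le T$.

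Let $X=\xi\|w\|_{-1}^2$ and $M_s=2\int_0^s\xi\,(h,w)_{-1}\,d\WW_u$, and let
$\Lambda$ be the expression in parentheses in \eqref{compare}. As
$d\xi=-\beta\xi\,dt$, the term with $\beta$ cancels in $dX$. Using
\eqref{noise}, we obtain for $s\le t$
\[
X_s\le C\Lambda+C\int_0^sX_u\,du+M_s,\qquad
[M]_s\le C\int_0^sX_u(X_u+\Lambda)\,du .
\]
Lemma \ref{lem:gronwall} with $\rho=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct the solution in three steps.

\smallskip
\emph{Step 1. Convergence of the approximations.}
For $n\le k<\infty$ we apply Lemma \ref{lem:compare} to $q_n$ and $q_k$, with
$U'=U$ and $\beta=C_1(\|q_n\|_2+\|q_k\|_2)$. By \eqref{tail},
$\|q_n(0)-q_k(0)\|_{-1}\le\eps_n\|q_0\|_2$. Together with \eqref{bound}, this
gives
\[
\E\sup_{t\le T}\xi\,\|q_n-q_k\|_{-1}^2\le C_*\eps_n,\qquad
\E\int_0^T\beta\,dt\le C_*,
\]
where $C_*$ depends on the data but not on $n$ or $k$. If
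$\int_0^T\beta\,dt\le R$, then $\xi\ge e^{-R}$ on $[0,T]$. Hence, by Markov's
inequality, for all $\delta,R>0$,
\[
P\Big(\sup_{t\le T}\|q_n-q_k\|_{-1}^2>\delta\Big)
\le\frac{C_*}{R}+\frac{C_*e^R\eps_n}{\delta}.
\]
Letting $n\to\infty$ and then $R\to\infty$, we see that $\{q_n\}$ is Cauchy in
probability in $C([0,T];H^{-1})$. A subsequence therefore converges in this
space, almost surely, to a continuous adapted process $q$.

The function $f\mapsto\|f\|_2^2=\sum_j\langle f,e_j\rangle^2\in[0,\infty]$ is
lower semicontinuous on $H^{-1}$. By Fatou's lemma, $q$ satisfies
\eqref{bound}. In particular $q=\sum_j\langle q,e_j\rangle e_j$ is a
progressively measurable process in $L^2$.

\smallskip
\emph{Step 2. The limit is a solution.}
For $n\ge j$ we have
\[
\langle q_n(t),e_j\rangle=\langle q_0,e_j\rangle
+\int_0^t\langle Lq_n-B(q_n)+\curl U,e_j\rangle\,ds
+\int_0^t\langle g(s,q_n),e_j\rangle\,d\WW_s .
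\]
By \eqref{Bcont}, \eqref{hypg} and the boundedness of $L$, both integrands
converge along the subsequence to the same expressions with $q$ in place of
$q_n$, almost surely and uniformly on $[0,T]$. So both integrals converge in
probability, uniformly in $t$. Since $j$ is arbitrary, $q$ solves
\eqref{scalar}. Hence $Y=Sq$ is a strong solution with continuous paths in $W$,
and \eqref{bound} for $q$ is \eqref{estcurl}.

\smallskip
\emph{Step 3. Estimates in $V$.}
We apply It\^o's formula in $V$ to \eqref{velocity}. By \eqref{Scurl},
\eqref{green} and the pointwise identity $(q\times Y)\cdot Y=0$,
\[
d\|Y\|_V^2+2\nu\,a(Y,Y)\,dt
=\big(2(U,Y)+\|S\curl G(t,Y)\|_V^2\big)\,dt+2(G(t,Y),Y)\,d\WW_t .
\]
Moreover $\|S\curl G(t,Y)\|_V\le\|G(t,Y)\|_2\le K(1+\|Y\|_V)$, by \eqref{Scurl}
and \eqref{hypG}. Thus Lemma \ref{lem:gronwall} applies to
\[
X_s=1+\|Y(s)\|_V^2+2\nu\int_0^sa(Y,Y)\,du,\qquad
\Lambda=1+\|Y_0\|_V^2+\int_0^t\|U\|_2^2\,ds .
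\]
The choice $\rho=1$ gives \eqref{estV}, and $\rho=p/2$ gives \eqref{estp}.

\smallskip
Uniqueness is the case of equal data in Theorem \ref{thm:stability} below,
since the weight there is strictly positive.
\end{proof}

\section{Stability of solutions}

It remains to read Lemma \ref{lem:compare}, for $n=k=\infty$, in terms of the
velocity. The stability estimate of \cite{CC} is expressed in the norm
\[
\|y\|_W=\|y\|_V+\|\mathbb{P}\upsilon(y)\|_2,\qquad y\in W,
\]
where $\mathbb{P}$ is the Helmholtz projector. Since $f-\mathbb{P}f$ is a
gradient, $\curl\mathbb{P}f=\curl f$. So \eqref{weakcurl} and
Lemma \ref{lem:S} give
\begin{equation}\label{equivalence}
\|\curl\upsilon(y)\|_{-1}\le\|y\|_W\le C\|y\|_{H^2}
\le C\|\curl\upsilon(y)\|_{-1}.
\end{equation}
The following statement contains Theorem 5.1 of \cite{CC}.

\begin{theorem}\label{thm:stability}
There are constants $C,C_2>0$ with the following property. Let $Y_1,Y_2$ be
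strong solutions with data $(Y_{1,0},U_1)$ and $(Y_{2,0},U_2)$ as in
Definition \ref{def:solution}, and let
\[
\xi(t)=\exp\Big(-C_2\int_0^t\big(\|Y_1\|_{H^3}+\|Y_2\|_{H^3}\big)\,ds\Big).
\]
Then, for every $t\in[0,T]$,
\[
\E\sup_{s\le t}\xi(s)\|Y_1(s)-Y_2(s)\|_W^2\le
C\,\E\Big(\|Y_{1,0}-Y_{2,0}\|_W^2+\int_0^t\xi\,\|U_1-U_2\|_2^2\,ds\Big).
\]
\end{theorem}

\begin{proof}
Choose $C_2$ so that $C_1\|\curl\upsilon(y)\|_2\le C_2\|y\|_{H^3}$ for all
$y\in\widetilde W$. The processes $\curl\upsilon(Y_1)$ and $\curl\upsilon(Y_2)$
solve \eqref{scalar} with their respective data. We apply
Lemma \ref{lem:compare} to them, with $n=k=\infty$ and
$\beta=C_2(\|Y_1\|_{H^3}+\|Y_2\|_{H^3})$. Since $\eps_\infty=0$, the result
follows from \eqref{compare} and \eqref{equivalence}.
\end{proof}

\end{document}
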